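# BDF2 is A-stable on every time grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theory of the variable-step BDF2 method for parabolic equations assumes an upper bound on the ratio of consecutive steps. The best bound so far is 4.8645. We prove that no bound is needed. On every time grid, BDF2 started by a backward Euler or trapezoidal step satisfies $|U^n|\le|U^0|$ for every m-accretive operator on a Hilbert space. For self-adjoint operators it also satisfies the parabolic energy bound with the constants of the differential equation. Second-order convergence on arbitrary grids follows for semilinear parabolic, hyperbolic and dispersive equations. If the ratios have any finite upper bound, we further prove stability and maximal regularity for sectorial operators on Banach spaces, and second-order convergence for fully nonlinear parabolic equations. Examples show that the two Banach-space estimates fail without such a bound.

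## 1. Introduction

Let $0=t_0<\dots<t_N=T$, $k_n=t_n-t_{n-1}$ and $k=\max_n k_n$. For $n\ge2$ put
$$r_n=\frac{k_n}{k_{n-1}},\qquad s_n=\frac{k_n}{k_n+k_{n-1}},$$
and fix $s_1\in[0,1]$. Write
$$\partial U^n=\frac{U^n-U^{n-1}}{k_n},\qquad DU^n=(1+s_n)\,\partial U^n-s_n\,\partial U^{n-1}.$$
The BDF2 method for $u'=G(t,u)$ is
$$DU^n=G(t_n,U^n)\quad(1\le n\le N),\qquad \partial U^0:=G(0,U^0).$$
Its first step is backward Euler if $s_1=0$ and the trapezoidal rule if $s_1=1$. For $u'+Au=f$ the method reads
$$DU^n+AU^n=f^n,\qquad \partial U^0=f^0-AU^0,\qquad U^0\in\operatorname{dom}A. \tag{1}$$

### 1.1 Previous results

The sharp threshold for classical zero-stability is $1+\sqrt2$ (Grigorieff [7]). For parabolic equations with a self-adjoint principal part, stability was proved under successively weaker conditions.

| Authors | Threshold for $r_n$ |
|---|---|
| Becker [1] | 1.868 |
| Emmrich [5] | 1.91 |
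| Wang, Mao and Wang [15] | $1+\sqrt2$ in $H$, and 3.561 in the energy norm |
| Liao and Zhang [12] | 3.561 |
| Liao, Ji, Wang and Zhang [11]; Zhang and Zhao [16] | 4.8645 |

The $H$-norm constants in [1, 5, 15] also depend on the variation of the sequence $(r_n)$. Wang, Mao and Wang ask what the true upper bound on the ratios is. Liao and Zhang state A-stability for $r_n\le3.561$, and report that experiments on random grids suggest their condition is unnecessary.

Li and Liao [10] proved stability on arbitrary grids for ordinary differential equations with Lipschitz constant $L$. Their bound contains $e^{4LT}$ and requires $k\le1/(4L)$, so it does not cover stiff problems. For sectorial operators on Banach spaces, Grigorieff [8] requires $r_n<(1+\sqrt3)/2$. Discrete maximal regularity of BDF methods is known for constant steps [9]. Variable-step convergence for fully nonlinear parabolic equations is known for backward Euler [6].

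### 1.2 Results on arbitrary grids

Define averages of the data by
$$g^0=f^0,\qquad g^m=\frac{f^m+s_mg^{m-1}}{1+s_m}. \tag{2}$$
Then $g^m=\sum_{j=0}^m\beta_{mj}f^j$, where $0\le\beta_{mj}\le2^{j-m}$ and $\sum_j\beta_{mj}=1$. The $\beta_{mj}$ are the discrete orthogonal convolution kernels of [10, 12]. Put
$$w_{nj}=\sum_{m=\max(1,j)}^nk_m\beta_{mj}.$$
These are the quadrature weights of the method: for $A=0$ we have $U^n=U^0+\sum_jw_{nj}f^j$. They are nondecreasing in $n$, and on every grid
$$0\le w_{nj}\le2k,\qquad w_{nn}\le k,\qquad\sum_{j=0}^nw_{nj}=t_n. \tag{3}$$

Let $H$ be a Hilbert space with norm $|\cdot|$. Real spaces are complexified when necessary. An operator $A$ is *m-accretive* if $-A$ generates a contraction semigroup.

**Theorem 1 (A-stability).** *Let $A$ be m-accretive on $H$. On every grid, the solution of (1) satisfies*
$$|U^n|\le|U^0|+\sum_{j=0}^nw_{nj}|f^j|\le|U^0|+t_n\max_{j\le n}|f^j|. \tag{4}$$
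*If $U^0,U^1\in H$ are arbitrary and $DU^n+AU^n=f^n$ for $n\ge2$, then*
$$|U^n|\le|U^1|+k\,|\partial U^1|+\sum_{j=2}^nw_{nj}|f^j|. \tag{5}$$

The first inequality in (4) is an equality for $A=0$ and nonnegative scalar data. Thus no m-accretive operator amplifies the data more than the zero operator does.

If $A$ is self-adjoint and positive definite, let $V=\operatorname{dom}A^{1/2}$, $\|x\|=|A^{1/2}x|$ and $\|x\|_*=|A^{-1/2}x|$.

**Theorem 2 (energy bound).** *Let $A$ be self-adjoint and positive definite. On every grid, the solution of (1) satisfies*
$$\|U^n\|^2\le\|U^0\|^2+\frac12\sum_{j=0}^nw_{nj}|f^j|^2,\qquad |U^n|^2\le|U^0|^2+\frac12\sum_{j=0}^nw_{nj}\|f^j\|_*^2 .$$

The constants $1$ and $\frac12$ are those of the differential equation.

**Theorem 3 (convergence).** *Assume one of the following:*

*(i) $A$ is m-accretive, and $(V,\|\cdot\|)=(H,|\cdot|)$;*

*(ii) $A$ is self-adjoint and positive definite, and $V=\operatorname{dom}A^{1/2}$.*

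*Let $u\in C^3([0,T];H)\cap C^2([0,T];V)$ take values in $\operatorname{dom}A$ and solve $u'+Au=f(t,u)$. Suppose that*
$$|f(t,x)-f(t,y)|\le L\|x-y\|\qquad\text{for }x,y\in\mathcal B_t:=\{x\in V:\|x-u(t)\|\le1\}.$$
*Then there are $k_0,C>0$ with the following property. On every grid with $k\le k_0$, the method with $U^0=u(0)$ has a unique solution with $U^n\in\mathcal B_{t_n}$, and*
$$\max_n\|U^n-u(t_n)\|\le Ck^2 .$$
*The constants depend only on $L$, $T$, $\max|u'''|$ and $\max\|u''\|$.*

Case (ii) is the class of equations studied in [15]. On the torus in dimension at most three, it includes the Allen–Cahn and Cahn–Hilliard equations. It also includes the Navier–Stokes equations, with $H$ and $V$ the divergence-free, mean-zero fields in $H^1$ and $H^2$. Case (i) includes semilinear Schrödinger and wave equations in Sobolev spaces of sufficiently high order.

### 1.3 Results for any finite ratio bound

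Let $X$ be a Banach space and $0<\varphi<\pi/2$. We call a closed, boundedly invertible operator $A$ *sectorial of type $(\varphi,K)$* if
$$\|\lambda(\lambda-A)^{-1}\|\le K\qquad\text{whenever }\varphi\le|\arg\lambda|\le\pi .$$
For $0<\theta<1$ put
$$[x]_\theta=\sup_{\xi>0}\xi^\theta\|A(\xi+A)^{-1}x\|_X .$$
The vectors with $[x]_\theta<\infty$ form the real interpolation space $D_A(\theta,\infty)$. The space $D_A(1+\theta,\infty)$ consists of the $x\in\operatorname{dom}A$ with $[Ax]_\theta<\infty$; see [13, Ch. 2].

**Theorem 4 (Banach spaces).** *Let $A$ be sectorial of type $(\varphi,K)$. Let $r_n\le\bar r$ for all $n$, where $\bar r<\infty$ is arbitrary. Then the solution of (1) satisfies*
$$\|U^n\|_X\le C\Big(\|U^0\|_X+\sum_{j=0}^nw_{nj}\|f^j\|_X\Big), \tag{6}$$
$$\max_{n\ge1}\big([DU^n]_\theta+[AU^n]_\theta\big)\le C_\theta\Big([AU^0]_\theta+\max_{n\ge0}[f^n]_\theta\Big). \tag{7}$$
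*The constant $C$ depends only on $\bar r,\varphi,K$, and $C_\theta$ depends in addition on $\theta$. Neither constant can be chosen independently of $\bar r$.*

For fully nonlinear equations $u'+F(t,u)=0$ we use the setting of Da Prato and Grisvard [4]. Let $E_1\hookrightarrow E_0$ be Banach spaces, let $O\subset E_1$ be open, and let $F:[0,T]\times O\to E_0$. Assume:

* **(F1)** The Fréchet derivative $F_u:[0,T]\times O\to\mathcal L(E_1,E_0)$ exists and is continuous.
* **(F2)** $u\in C^3([0,T];E_1)$ is a solution with values in $O$.
* **(F3)** For each $t$ there are $\omega_t\ge0$ and a sectorial operator $A_t$ such that $F_u(t,u(t))=A_t-\omega_t$ on $E_1$. Moreover $E_0=D_{A_t}(\theta,\infty)$ and $E_1=D_{A_t}(1+\theta,\infty)$, with equivalent norms.

The model case is a smooth solution of $u_t=\Phi(t,x,u,\nabla u,\nabla^2u)$ on a torus, where $\Phi$ is smooth and elliptic along $u$. There $E_0=C^\alpha$ and $E_1=C^{2+\alpha}$ with $0<\alpha<1$; see [13, Ch. 3].

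**Theorem 5 (fully nonlinear equations).** *Assume (F1)–(F3), and let $\bar r<\infty$ be arbitrary. There are $k_0,C>0$ such that, on every grid with $k\le k_0$ and $r_n\le\bar r$, the method with $U^0=u(0)$ has a locally unique solution satisfying*
$$\max_n\|U^n-u(t_n)\|_{E_1}\le Ck^2 .$$

To my knowledge, all five theorems are new. The main idea is in Section 3. On the imaginary axis, each BDF2 step is a step of a weighted one-step method with a *complex* weight, and this weight stays in a fixed half-strip whatever the grid.

## 2. A variation-of-constants formula

Consider the scalar equation $u'+\lambda u=0$. Put $z_n=k_n\lambda$ and $v_n=\partial U_n$. One step of the method is
$$(1+s_n)v_n-s_nv_{n-1}+\lambda U_n=0,\qquad U_n=U_{n-1}+k_nv_n .$$
Equivalently,
$$\binom{U_n}{v_n}=M_n(\lambda)\binom{U_{n-1}}{v_{n-1}},\qquad M_n(\lambda)=\frac1{1+s_n+z_n}\begin{pmatrix}1+s_n&s_nk_n\\-\lambda&s_n\end{pmatrix}. \tag{8}$$
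The definition of $s_n$ gives the identity
$$s_nz_{n-1}=(1-s_n)z_n\qquad(n\ge2). \tag{9}$$
With $\mathbf e=(1,0)^{\mathsf T}$, define
$$S_{nm}=\mathbf e^{\mathsf T}M_n\cdots M_m\mathbf e,\qquad S_{n,n+1}=1,\qquad R_n=\mathbf e^{\mathsf T}M_n\cdots M_1\binom1{-\lambda}.$$
Thus $R_n$ is the numerical solution with $U_0=1$, and $S_{nm}$ is the solution started from $U_{m-1}=1$, $v_{m-1}=0$. Since $M_1(1,-\lambda)^{\mathsf T}=(1+s_1)M_1\mathbf e-s_1\mathbf e$, we have
$$R_n=(1+s_1)S_{n1}-s_1S_{n2}. \tag{10}$$
All these rational functions have real coefficients, have poles only on the negative real axis, and are bounded at infinity. They therefore define bounded operators when $A$ is m-accretive or sectorial.

Let $U$ solve (1), and put $y^n=\partial U^n-g^n$ with $g$ from (2). Then $y^0=-AU^0$ and
$$(1+s_n)y^n-s_ny^{n-1}+AU^n=0,\qquad U^n=(U^{n-1}+k_ng^n)+k_ny^n .$$
Hence $(U^n,y^n)^{\mathsf T}=M_n(A)(U^{n-1}+k_ng^n,\,y^{n-1})^{\mathsf T}$. Iterating gives
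$$U^n=R_n(A)U^0+\sum_{m=1}^nk_mS_{nm}(A)g^m. \tag{11}$$

## 3. The invariant half-strip

**Lemma 6.** *On every grid, $|R_n(\lambda)|\le1$ and $|S_{nm}(\lambda)|\le1$ for $\operatorname{Re}\lambda\ge0$. For purely imaginary $\lambda$, both moduli are nonincreasing in $n$.*

*Proof.* First let $\lambda\in\mathrm i(0,\infty)$. Let $(U_n,v_n)$ be the solution of (8) that defines $R_n$ or $S_{nm}$. Put
$$\Sigma=\{\tau\in\mathbb C:\ 0\le\operatorname{Re}\tau\le\tfrac12,\ \operatorname{Im}\tau\ge0\}.$$
We claim that after each step there is $\tau_n\in\Sigma$ with
$$v_n+\lambda U_n=\tau_nz_nv_n. \tag{12}$$
This says that $v_n=-\lambda\big((1-\tau_n)U_n+\tau_nU_{n-1}\big)$.

*The first step.* For $R_n$ we have $v_0=-\lambda U_0=-\lambda U_1+z_1v_1$. Hence $(1+s_1)(v_1+\lambda U_1)=s_1z_1v_1$, and we take $\tau_1=s_1/(1+s_1)\in[0,\frac12]$.

For $S_{nm}$ we have $v_{m-1}=0$, so $v_m+\lambda U_m=-s_mv_m$. We take $\tau_m=-s_m/z_m\in\mathrm i[0,\infty)$.

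*Later steps.* Suppose that (12) holds at $n-1$, and write $\tau=\tau_{n-1}$, $s=s_n$. Then $\lambda U_{n-1}=-(1-\tau z_{n-1})v_{n-1}$. By (8) and (9),
$$(1+s+z_n)\,v_n=(1+s-\tau z_{n-1})\,v_{n-1},$$
$$(1+s+z_n)(v_n+\lambda U_n)=s(z_n+\tau z_{n-1})\,v_{n-1}=z_n\big(s+(1-s)\tau\big)v_{n-1}.$$
So (12) holds at $n$ with
$$\tau_n=\frac{s+(1-s)\tau}{1+s-\tau z_{n-1}} .$$
Write $\tau=a+\mathrm ib$ and $z_{n-1}=\mathrm iy$, where $y>0$. Then $\tau_n=(p+\mathrm iq)/(P-\mathrm iQ)$, with
$$p=s+(1-s)a,\qquad q=(1-s)b,\qquad P=1+s+by,\qquad Q=ay .$$
These four numbers are nonnegative, and $P\ge1$, so the denominator does not vanish. We have
$$\operatorname{Re}\tau_n=\frac{pP-qQ}{P^2+Q^2},\qquad\operatorname{Im}\tau_n=\frac{pQ+qP}{P^2+Q^2}\ge0 .$$
Since $pP\ge(1-s)a\cdot by=qQ$, the real part is nonnegative. Since $a\le\frac12$, we have $p\le(1+s)/2\le P/2$. The real part is therefore at most $p/P\le\frac12$. Thus $\tau_n\in\Sigma$, which proves the claim.

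*Monotonicity.* By (12),
$$\lambda U_n=-(1-\tau_nz_n)v_n,\qquad\lambda U_{n-1}=-(1+z_n-\tau_nz_n)v_n .$$
Because $z_n$ is purely imaginary, subtracting the squared moduli gives
$$|U_{n-1}|^2-|U_n|^2=(1-2\operatorname{Re}\tau_n)\,k_n^2|v_n|^2\ge0 .$$
Conjugation and continuity extend the monotonicity to the whole imaginary axis. Both sequences start from $1$, so the maximum principle gives the bounds in the right half-plane. ∎

**Proof of Theorem 1.** We use von Neumann's inequality [14] in its half-plane form. If $A$ is m-accretive and $q$ is a rational function bounded on $\operatorname{Re}\lambda\ge0$, then $\|q(A)\|\le\sup_{\operatorname{Re}\lambda\ge0}|q(\lambda)|$.

By Lemma 6, $R_n(A)$ and $S_{nm}(A)$ are contractions. Now (11) and $|g^m|\le\sum_j\beta_{mj}|f^j|$ give (4).

For (5), start the recursion (2) from $g^1=\partial U^1$. Then $y^1=0$, and the argument of Section 2 gives
$$U^n=S_{n2}(A)U^1+\sum_{m=2}^nk_mS_{nm}(A)g^m .$$
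Here $|g^m|\le2^{1-m}|\partial U^1|+\sum_{j=2}^m\beta_{mj}|f^j|$, and (5) follows. ∎

## 4. The energy bound

The following lemma is the discrete counterpart of the identity $e^{-2\lambda t}+2\lambda\int_0^te^{-2\lambda s}\,ds=1$.

**Lemma 7.** *On every grid, for $\lambda>0$,*
$$R_n(\lambda)^2+2\lambda\sum_{m=1}^nk_mS_{nm}(\lambda)^2\le1 .$$

*Proof.* Fix $n$. Write $(S_j,L_j)=\mathbf e^{\mathsf T}M_n\cdots M_j$, so that $S_j=S_{nj}$ and $(S_{n+1},L_{n+1})=(1,0)$. Put $d_j=S_{j+1}-S_j$ for $j\le n$, and set $s_{n+1}d_{n+1}=0$.

The relation $(S_j,L_j)=(S_{j+1},L_{j+1})M_j$ gives
$$d_j=\frac{z_jS_{j+1}+\lambda L_{j+1}}{1+s_j+z_j},\qquad\lambda L_j=s_jd_j .$$
Therefore
$$(1+s_j+z_j)d_j=z_jS_{j+1}+s_{j+1}d_{j+1}, \tag{13}$$
$$(1+s_j)d_j-s_{j+1}d_{j+1}=z_jS_j. \tag{14}$$

*An identity.* Put $Y_j=S_j-s_jd_j$. Then $Y_1=R_n$ and $Y_{n+1}=1$. By (14),
$$Y_{j+1}-Y_j=z_jS_j,\qquad Y_{j+1}+Y_j=2S_j+(1-s_j)d_j-s_{j+1}d_{j+1}.$$
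Let $h_j=(1-s_j)z_j\in[0,z_j]$. By (9), $h_{j+1}=s_{j+1}z_j$ for $j<n$. Multiplying the last two displayed equations and summing over $j$ yields
$$1-R_n^2-2\sum_{j=1}^nz_jS_j^2=h_1d_1S_1+P_1,\qquad\text{where }P_m:=\sum_{j=m+1}^nh_jd_jd_{j-1}. \tag{15}$$

*The sign of the remainder.* We prove by downward induction on $m$ that
$$P_m+h\,d_mS_m\ge0\qquad\text{for all }h\in[0,z_m]. \tag{16}$$
It suffices to check $h=0$ and $h=z_m$. For $m=n$ we have $P_n=0$, and (14) gives $z_nd_nS_n=(1+s_n)d_n^2\ge0$.

Assume (16) for $m+1$. Multiplying (13) by $d_{m+1}$ gives
$$d_md_{m+1}\ge\nu\,d_{m+1}S_{m+1},\qquad\nu=\frac{z_m}{1+s_m+z_m}\in[0,1].$$
Hence
$$P_m=P_{m+1}+h_{m+1}d_{m+1}d_m\ge P_{m+1}+\nu h_{m+1}d_{m+1}S_{m+1}\ge0 .$$
This settles the case $h=0$. It also settles $h=z_m$ when $d_mS_m\ge0$.

If $d_mS_m<0$, multiply (14) by $S_m$ to get
$$s_{m+1}d_{m+1}S_m=(1+s_m)d_mS_m-z_mS_m^2\le d_mS_m .$$
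Thus $z_md_mS_m\ge h_{m+1}d_{m+1}S_m$, and
$$P_m+z_md_mS_m\ge P_{m+1}+h_{m+1}d_{m+1}(d_m+S_m)=P_{m+1}+h_{m+1}d_{m+1}S_{m+1}\ge0 .$$
This proves (16). Taking $m=1$ and $h=h_1$ shows that the right side of (15) is nonnegative. ∎

**Proof of Theorem 2.** By the spectral theorem we may assume that $A$ is multiplication by a positive function $\lambda$ on an $L^2$ space. Pointwise, (11) and the Cauchy–Schwarz inequality give
$$\lambda|U^n|^2\le\Big(R_n^2+2\lambda\sum_mk_mS_{nm}^2\Big)\Big(\lambda|U^0|^2+\frac12\sum_mk_m|g^m|^2\Big).$$
The first factor is at most $1$ by Lemma 7. By convexity, $|g^m|^2\le\sum_j\beta_{mj}|f^j|^2$. Integrating gives the first estimate. Dividing by $\lambda$ before integrating gives the second. ∎

## 5. Perturbations and convergence

**Lemma 8 (Gronwall).** *Let $x_n\ge0$, let $b_n\ge0$ be nondecreasing, and let $0\le\Lambda k\le\frac12$. If $x_n\le b_n+\Lambda\sum_{j=0}^nw_{nj}x_j$ for all $n\ge0$, then $x_n\le2b_ne^{2\Lambda t_n}$.*

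*Proof.* Fix $n$, and let $m\le n$. Using $w_{mm}\le k$ and $w_{mj}\le w_{nj}$, we get $x_m\le2b_n+2\Lambda\sum_{j<m}w_{nj}x_j$. Induction on $m$ gives $x_m\le2b_n\prod_{j<m}(1+2\Lambda w_{nj})$. Now apply (3). ∎

We can now treat the linear problem of [15] on all grids.

**Corollary 9.** *Let $A$ be self-adjoint and positive definite, and let $B$ be linear with $|Bx|\le\gamma\|x\|$. On every grid with $\gamma^2k\le\frac12$, BDF2 for $u'+Au+Bu=f$ satisfies*
$$|U^n|\le2e^{\gamma^2t_n/2}\Big(|U^0|+\sum_jw_{nj}|f^j|\Big),\qquad\|U^n\|^2\le2e^{2\gamma^2t_n}\Big(\|U^0\|^2+\sum_jw_{nj}|f^j|^2\Big).$$

*Proof.* The operator $A+B+\gamma^2/4$ is accretive, because $\|x\|^2-\gamma\|x\||x|+\gamma^2|x|^2/4\ge0$. It is m-accretive, because $\|B(\xi+A)^{-1}\|\le\gamma/(2\sqrt\xi)<1$ for large $\xi$. Apply Theorem 1 to it with source $f^j+\gamma^2U^j/4$, and then Lemma 8.

For the second bound, apply Theorem 2 with source $f^j-BU^j$, and then Lemma 8. ∎

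**Consistency.** Let $u$ be a $C^3$ function with values in a Banach space with norm $|\cdot|$. Put $u^n=u(t_n)$ and $\partial u^0=u'(0)$. Then
$$Du^n-u'(t_n)=\sigma^n+\delta_{n1}\eta,\qquad\eta=(1-s_1)\big(\partial u^1-u'(t_1)\big), \tag{17}$$
where
$$|\sigma^n|\le\tfrac13k^2\max|u'''|,\qquad|\eta|\le\tfrac12(1-s_1)\,k\max|u''|. \tag{18}$$
Indeed, for $n\ge2$ the interpolation error formula gives
$$\sigma^n=-k_n(k_n+k_{n-1})\,u[t_n,t_n,t_{n-1},t_{n-2}],$$
and the divided difference has norm at most $\frac16\max|u'''|$. For $n=1$, the term $\sigma^1=s_1\big(2\partial u^1-u'(0)-u'(t_1)\big)$ has norm at most $\frac16k^2\max|u'''|$, by the error bound for the trapezoidal rule. The bound on $\eta$ is Taylor's theorem, and needs only $u\in C^2$.

In particular, for a linear m-accretive problem on any grid, (3) and (4) give
$$|U^n-u(t_n)|\le k^2\Big(\frac{t_n}3\max|u'''|+(1-s_1)\max|u''|\Big).$$

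**Proof of Theorem 3.** Replace $f(t,x)$ by $\hat f(t,x)=f(t,\Pi_tx)$, where $\Pi_t$ is the nearest-point projection of $V$ onto $\mathcal B_t$. Then $\hat f(t,\cdot):V\to H$ is globally $L$-Lipschitz.

Each step is a fixed-point equation
$$U^n=(1+s_n+k_nA)^{-1}\big((1+s_n)U^{n-1}+s_nk_n\partial U^{n-1}+k_n\hat f(t_n,U^n)\big).$$
Its Lipschitz constant on $V$ is at most $kL$ in case (i), and at most $\frac12\sqrt k\,L$ in case (ii). So the modified scheme has a unique solution for small $k$.

The error $e^n=U^n-u^n$ satisfies $e^0=\partial e^0=0$ and
$$De^n+Ae^n=\phi^n-\delta_{n1}\eta,\qquad|\phi^n|\le L\|e^n\|+|\sigma^n|,\qquad\phi^0=0 .$$
In both cases the operators $S_{nm}(A)$ are contractions on $V$. By (11), (3) and (18), the contribution of $\eta$ to $e^n$ has $V$-norm at most $w_{n1}\|\eta\|\le k^2\max\|u''\|$.

The contribution of $\phi$ has squared $V$-norm at most $\alpha\sum_jw_{nj}|\phi^j|^2$. In case (i) this holds with $\alpha=T$, by Theorem 1 and Cauchy–Schwarz. In case (ii) it holds with $\alpha=\frac12$, by Theorem 2. Consequently
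$$\|e^n\|^2\le Ck^4+4\alpha L^2\sum_{j=0}^nw_{nj}\|e^j\|^2 .$$
Lemma 8 gives $\|e^n\|\le Ck^2$.

For small $k$ it follows that $U^n\in\mathcal B_{t_n}$, so $U$ solves the original scheme. Any solution in these balls also solves the modified scheme, which proves uniqueness. ∎

Note that the order in the energy norm is two even with a backward Euler start. The bound in [15, Corollary 4.6] has order $3/2$ in $k_1$; that loss does not occur when $u''\in C([0,T];V)$.

## 6. Sectorial operators

In Sections 6.1 and 6.2 we assume $r_n\le\bar r$.

### 6.1 Decay in a sector

**Lemma 10.** *There are $C,c>0$, depending only on $\bar r$ and $\varphi$, such that for $|\arg\lambda|\le\varphi$, $x=|\lambda|>0$ and $m\le l\le n$,*
$$|S_{nm}(\lambda)|\le\frac{C}{1+xk_l}\,e^{-c\psi_m(x)},\qquad\psi_m(x)=\sum_{j=m}^n\frac{xk_j}{1+xk_j}. \tag{19}$$
*Moreover, with $t=t_n-t_{m-1}$,*
$$\Big|S_{nm}(\lambda)-\frac1{1+t\lambda}\Big|\le C\min\Big(xt,\frac1{xt}\Big), \tag{20}$$
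*and*
$$\sum_{m=1}^nk_m|S_{nm}(\lambda)|\le\frac Cx. \tag{21}$$

*Proof.* Let $(U_j,v_j)$ be the solution that defines $S_{jm}$. Put $p_j=v_j/\lambda$ and $\mu_j=\max(|U_j|,|p_j|)$, with $\mu_{m-2}=\mu_{m-1}=1$. By (8),
$$(1+s_j+z_j)U_j=(1+s_j)U_{j-1}+s_jz_jp_{j-1},\qquad(1+s_j+z_j)p_j=s_jp_{j-1}-U_{j-1}. \tag{22}$$

*The real axis.* For $\lambda>0$, (22) gives
$$\mu_j\le\Big(1-\frac{(1-s_j)z_j}{1+s_j+z_j}\Big)\mu_{j-1}.$$
The factor is at most $1$. For $j\ge2$ it is at most $\exp\big(-c_0z_j/(1+z_j)\big)$, where $c_0=1/(2+2\bar r)$.

*The imaginary axis.* Here $|U_j|\le|U_{j-1}|$ by Lemma 6. Together with $(1+s_j)p_j=s_jp_{j-1}-U_j$, this gives $\mu_j\le\mu_{j-1}$.

*The step $l$.* The quantity $z_lp_{l-1}$ equals $r_l(U_{l-1}-U_{l-2})$ if $l>m$, and is zero if $l=m$. So on both axes, (22) yields
$$|1+z_l|\,\mu_l\le(2+2\bar r)\,\mu_{l-2}.$$

*Interpolation.* Define
$$W(\lambda)=\frac{(1+k_l\lambda)\,S_{nm}(\lambda)}{(2+2\bar r)\,e^{3c_0}} .$$
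This rational function is bounded by $1$ on the imaginary axis. It therefore has no pole at infinity, and it is bounded by $1$ in the right half-plane.

On the positive real axis, $|W(y)|\le e^{-c_0\psi_m(y)}$. The factor $e^{3c_0}$ accounts for the indices $1$, $l-1$ and $l$, at which we did not use the exponential bound. Since $\psi_m$ is increasing, $|W|\le e^{-c_0\psi_m(x)}$ on the ray $[x,\infty)$.

In the first quadrant, the harmonic measure of this ray at $xe^{\mathrm i\vartheta}$ is $\frac12-\vartheta/\pi$. This follows by mapping $\lambda\mapsto(\lambda/x)^2$ onto the upper half-plane. The two-constants theorem, that is, the maximum principle for $\log|W|$, now gives
$$|W(xe^{\pm\mathrm i\vartheta})|\le\exp\big(-c_0(\tfrac12-\vartheta/\pi)\psi_m(x)\big).$$
This proves (19) with $c=c_0(\frac12-\varphi/\pi)$.

*Proof of (20).* Choose $l$ so that $k_l$ is the largest of $k_m,\dots,k_n$. Then $\psi_m(x)\ge xt/(1+xk_l)$. Since $e^{-y}\le1/y$, (19) gives $|S_{nm}|\le C/(xt)$.

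On the other hand, $|U_j|\le1$ and $(1+s_j)p_j=s_jp_{j-1}-U_j$ imply $|p_j|\le1$. Hence $|S_{nm}-1|=|\sum_jz_jp_j|\le xt$. The function $1/(1+t\lambda)$ obeys the same two bounds, and (20) follows.

*Proof of (21).* Take $l=m$ in (19). With $\psi_{n+1}=0$,
$$x\sum_mk_m|S_{nm}|\le C\sum_m(\psi_m-\psi_{m+1})e^{-c\psi_m}\le C\int_0^\infty e^{-cy}\,dy .\qquad∎$$

### 6.2 Proof of (6) and (7)

Let $\Gamma$ consist of the two rays $|\arg\lambda|=\varphi$, oriented downwards. Let $q$ be a rational function with no poles in $\operatorname{Re}\lambda\ge0$ and with $q(0)=q(\infty)=0$. Then the Dunford formula holds:
$$q(A)=\frac1{2\pi\mathrm i}\int_\Gamma q(\lambda)(\lambda-A)^{-1}\,d\lambda .$$
By (20),
$$\|S_{nm}(A)-(1+tA)^{-1}\|\le CK\int_0^\infty\min\Big(xt,\frac1{xt}\Big)\frac{dx}x=2CK .$$
Also $\|(1+tA)^{-1}\|\le K$. So the operators $S_{nm}(A)$ are uniformly bounded, and (10) and (11) give (6).

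For (7) we follow the contour argument of Da Prato and Grisvard [3]. Replacing $U^n$ by $U^n-U^0$ and $f^n$ by $f^n-AU^0$, we may assume $U^0=0$. Let $b=\max_j[f^j]_\theta$, so that $[g^m]_\theta\le b$.

For $\lambda\in\Gamma$ and $x=|\lambda|$,
$$\|A(\lambda-A)^{-1}g^m\|_X\le\|(x+A)(\lambda-A)^{-1}\|\,\|A(x+A)^{-1}g^m\|_X\le(1+2K)\,x^{-\theta}b .$$
Let $\xi>0$. Apply the Dunford formula to $\lambda S_{nm}(\lambda)/(\xi+\lambda)$. Using (11) and the closedness of $A$, we obtain
$$A(\xi+A)^{-1}AU^n=\frac1{2\pi\mathrm i}\int_\Gamma\frac\lambda{\xi+\lambda}\sum_{m=1}^nk_mS_{nm}(\lambda)\,A(\lambda-A)^{-1}g^m\,d\lambda .$$
By (21) and $|\xi+\lambda|\ge(\xi+x)/\sqrt2$, this integral converges absolutely. Its norm is at most
$$Cb\int_0^\infty\frac{x^{-\theta}}{\xi+x}\,dx=C_\theta\,b\,\xi^{-\theta}.$$
Thus $[AU^n]_\theta\le C_\theta b$. The bound for $DU^n=f^n-AU^n$ follows.

### 6.3 A ratio bound is necessary in Theorem 4

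Take $s_1=0$ and the steps $\varepsilon,\kappa_1,\varepsilon,\kappa_2,\dots,\varepsilon,\kappa_J$. Let $\varepsilon\to0$. Then $s_n\to0$ at the odd steps and $s_n\to1$ at the even steps.

For a scalar $A=\lambda>0$, the recursion for $(U^n,\partial U^n)$ depends continuously on $(s_n,k_n)\in[0,1]\times[0,\infty)$. In the limit it gives
$$(2+\kappa_j\lambda)U^{2j}=(2-\kappa_j\lambda)U^{2j-2}+\kappa_j(f^{2j-1}+f^{2j}). \tag{23}$$
So every variable-step Crank–Nicolson scheme is a limit of BDF2 schemes.

*Failure of (7).* Suppose that (7) held on all grids with one constant. For $X=\mathbb C$ and $U^0=0$ it would give $\lambda|U^n|\le C\max_j|f^j|$ for all $\lambda>0$. Take $\kappa_j=1/J$ and $f^{2j-1}=f^{2j}=(-1)^j$. Letting $\lambda\to\infty$ in (23) gives $\lambda|U^{2J}|\to2J$, which is unbounded in $J$.

*Failure of (6).* Let $X$ be the space of null sequences $(x_l)_{l\ge1}$ with finite norm $\sum_l|x_l-x_{l+1}|$. Let $(Ax)_l=4^lx_l$.

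Multiplication by a sequence has norm at most its supremum plus its total variation. For $|\arg\lambda|\ge\varphi$ and $y>0$ we have $|\lambda-y|\ge\sin(\varphi/2)(|\lambda|+y)$. Hence the function $y\mapsto\lambda/(\lambda-y)$ has uniformly bounded supremum and variation on $(0,\infty)$, and $A$ is sectorial.

Take $\kappa_j=4^{-j}$ and $f=0$. Let $U^0$ consist of $J$ ones followed by zeros, so that $\|U^0\|_X=1$. The limit (23) has components
$$(U^{2J})_l=\prod_{j=1}^J\frac{2-4^{l-j}}{2+4^{l-j}},\qquad1\le l\le J .$$
Their signs alternate, and their moduli are at least
$$c_*=\prod_{j\in\mathbb Z}\frac{|2-4^j|}{2+4^j}>0 .$$
Thus $\|U^{2J}\|_X\ge2c_*(J-1)$, which is unbounded in $J$. This completes the proof of Theorem 4. ∎

## 7. Proof of Theorem 5

Write $\mathcal A(t)=F_u(t,u(t))$. For a finite sequence $y$, let $\|y\|_0$ and $\|y\|_1$ be its maximum norms in $E_0$ and $E_1$.

### Step 1: the linearized scheme

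We show that for small $k$ the problem
$$(\mathcal Le)^n:=De^n+\mathcal A(t_n)e^n=\phi^n,\qquad e^0=\partial e^0=0,$$
is uniquely solvable, and that
$$\|e\|_1\le C_0\|\phi\|_0 \tag{24}$$
with $C_0$ independent of the grid.

Fix $t^*\in[0,T]$. Consider a block of indices $m<n\le m'$, and sequences $y$ on it with $y^m=\partial y^m=0$. Extending $y$ by zero to earlier indices, we may apply (7) and (F3). This shows that $D+A_{t^*}$ is invertible on such sequences, with
$$\|y\|_1+\|Dy\|_0\le C_*\|(D+A_{t^*})y\|_0 .$$
Since $\partial y^n=\sum_j\beta_{nj}Dy^j$, we have $\|y\|_0\le(t_{m'}-t_m)\|Dy\|_0$. Hence
$$\|(\mathcal A(t_n)-A_{t^*})y^n\|_{E_0}\le\Big(\|\mathcal A(t_n)-\mathcal A(t^*)\|+\omega_{t^*}(t_{m'}-t_m)\Big)\big(\|y\|_1+\|Dy\|_0\big).$$
The first factor on the right is at most $1/(2C_*)$ whenever $[t_m,t_{m'}]$ lies in a sufficiently small neighbourhood of $t^*$. A Neumann series then inverts $D+\mathcal A(t_n)$ on the block, with bound $2C_*$.

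Cover $[0,T]$ by finitely many such neighbourhoods, and let $\delta$ be a Lebesgue number of the cover. We obtain a single bound for all blocks of length at most $\delta$. If $k\le\delta/2$, the grid splits into at most $2T/\delta+1$ such blocks.

Suppose that $e$ is known up to index $m$. On the next block put $y^n=e^n-e^m$, with $\partial y^m=0$. The equation for $e$ is equivalent to
$$Dy^n+\mathcal A(t_n)y^n=\phi^n-\mathcal A(t_n)e^m+\delta_{n,m+1}\,s_{m+1}\partial e^m .$$
Moreover,
$$\|\partial e^m\|_{E_0}\le\max_{j\le m}\|De^j\|_{E_0}\le\|\phi\|_0+C\max_{j\le m}\|e^j\|_{E_1}.$$
So $e$ extends uniquely to the block, and
$$\max_{j\le m'}\|e^j\|_{E_1}\le C\Big(\|\phi\|_0+\max_{j\le m}\|e^j\|_{E_1}\Big).$$
Iterating over the bounded number of blocks proves (24).

### Step 2: a fixed point

Put $\hat u^n=u(0)+\sum_jw_{nj}u'(t_j)$. Then $D\hat u^n=u'(t_n)$, with $\partial\hat u^0=u'(0)$. By (17) and (18) in the space $E_1$, together with (3),
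$$\max_n\|\hat u^n-u(t_n)\|_{E_1}\le C_1k^2 .$$
The sequence $U=\hat u+e$ solves the scheme exactly when $e=\mathcal L^{-1}\mathcal N(e)$, where
$$\mathcal N(e)^n=\mathcal A(t_n)e^n-F(t_n,\hat u^n+e^n)+F(t_n,u(t_n)).$$

By (F1) and the compactness of the graph of $u$, there is $\varepsilon>0$ such that $\|x-u(t)\|_{E_1}\le2\varepsilon$ implies
$$x\in O,\qquad\|F_u(t,x)-\mathcal A(t)\|\le\frac1{2C_0}.$$
Suppose that $C_1k^2\le\varepsilon$. By the mean value inequality, $\mathcal L^{-1}\mathcal N$ is $\frac12$-Lipschitz on the ball $\|e\|_1\le\varepsilon$, and $\|\mathcal N(0)\|_0\le C_2k^2$.

If also $2C_0C_2k^2\le\varepsilon$, the map sends this ball into itself. It then has a unique fixed point there, which satisfies $\|e\|_1\le2C_0C_2k^2$. This proves the theorem. ∎

## 8. The classical thresholds and the scope of the results

**Where the thresholds come from.** On a geometric grid with ratio $r$, for $m\ge j\ge2$,
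$$\Big(\frac{k_m}{k_j}\Big)^{1/p}\beta_{mj}=\frac{1+r}{1+2r}\Big(\frac{r^{1+1/p}}{1+2r}\Big)^{m-j}.$$
So the averaging (2), with $f^0=0$, is bounded uniformly in $N$ in the norm $(\sum_nk_n|f^n|^p)^{1/p}$ exactly when $r^{1+1/p}<1+2r$. The threshold is $1+\sqrt2$ for $p=1$ and $4.8645\ldots$ for $p=2$. Both numbers therefore appear already for $A=0$, as a result of weighting the data by $k_n$. With the method's own weights $w_{nj}$, whose total mass is still $t_n$, no threshold remains.

**Zero-stability.** There is no conflict with the sharpness of $1+\sqrt2$ for zero-stability. Estimate (5) contains $k|\partial U^1|$, so a fixed perturbation of $U^1$ after a very short step can be strongly amplified. The same caution applies to rounding and solver errors. Truncation errors are bounded by (18) on every grid, so they cause no such difficulty.

**Time-dependent principal parts.** Theorems 1–3 assume that $A$ is constant. Contractivity for arbitrary time-dependent coefficients, studied by Dahlquist, Liniger and Nevanlinna [2], is a stronger property, and BDF2 does not have it. For example, take the steps $\varepsilon,\kappa$, with coefficient $\lambda$ at $t_1$ and $0$ at $t_2$. Then $U^2\to(1-\kappa\lambda/2)U^0$ as $\varepsilon\to0$.

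Theorem 5 covers principal parts that depend continuously on time and on the solution, under any finite ratio bound. I do not know whether that bound can be removed from Theorem 5, although Section 6.3 shows that it cannot be removed from the estimate used in its proof.
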